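\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
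\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[The fibres of the Hitchin map]{Connectedness and fundamental group of the fibres of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hitchin map on the moduli space of $L$-twisted $G$-Higgs pairs, for any connected reductive group $G$ and any line bundle $L$ of positive degree. We prove that every fibre is non-empty and connected, and that its fundamental group is free abelian, of a rank determined by the cameral curve. When this curve is reduced we also find the dimension of the fibre.
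\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq 0$, a line bundle $L$ on $X$ of degree $d_L$, and a connected complex reductive group $G$ of rank $r$, with Cartan subalgebra $\ft$, Weyl group $W$ and positive roots $\Phi^+$. An \emph{$L$-twisted $G$-Higgs pair} $(E,\varphi)$ consists of a principal $G$-bundle $E$ and a section $\varphi$ of $\ad(E)\otimes L$. The semistable pairs of topological type $d\in\pi_1(G)$ have a moduli space $\cM^d_L$. Evaluating invariant polynomials on $\varphi$ gives the Hitchin map
\[
\cH\colon\cM^d_L\longrightarrow\cA=H^0\bigl(X,(\ft\otimes L)/W\bigr).
\]
Each $a\in\cA$ has a cameral curve $\widetilde X_a\subset\ft\otimes L$, on which $W$ acts with quotient $X$.

For rank two and fixed determinant, Gothen and Oliveira \cite[Theorem~8.1]{GO} proved that if $g\geq2$ and $d_L>0$, then every fibre of $\cH$ is connected, and the fibre over $a\neq0$ has dimension $d_L+g-1$. The difficulty lies in small $d_L$, where the moduli space can be reducible and there need not be any smooth cameral curve.

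Our goal is to extend this theorem to all reductive groups, and to pass from connected components to fundamental groups. For $x\in X$, let $M_x$ be the centralizer of a semisimple element with invariants $a(x)$. The groups $\pi_1(M_x)$ form a coefficient system $\Pi_a$ for homology on $X$. The main result is the following (Theorem~\ref{thm:main}).

\begin{theorem*}
Suppose that $d_L>0$, and let $d\in\pi_1(G)$ and $a\in\cA$ be arbitrary.
\begin{enumerate}
\item The fibre $\cH^{-1}(a)\subset\cM_L^d$ is non-empty and connected.
\item Its fundamental group is $H_1(X,\Pi_a)/\mathrm{torsion}$. This is a free abelian group of rank $\dim H^1(\widetilde X_a,\ft)^W$.
\item If $\widetilde X_a$ is reduced, then $\dim\cH^{-1}(a)=r(g-1)+d_L|\Phi^+|+\dim Z(G)$.
\end{enumerate}
\end{theorem*}

For vector bundles of any rank with fixed determinant, the group in (2) is the kernel of $H_1(X_a,\Z)\to H_1(X,\Z)$, where $X_a$ is the spectral curve (Corollary~\ref{cor:det}). So the formula for a smooth Prym variety remains valid when $X_a$ is singular, reducible or non-reduced.

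We compare this with other work. For $d_L\geq\max(2g-2,1)$, de Cataldo, Fringuelli, Fernandez Herrero and Mauri \cite{CFFM} show that $\cM_L^d$ is normal and irreducible, and that $\cH$ is flat with fibres of the dimension in (3). In that range Stein factorization reduces (1) to the case of a general fibre, which is studied in \cite{Fa,DP,Ngo}. Connectedness of the fibres for vector bundles of coprime rank and degree on $\PP^1$ is treated in \cite{P1}. For smooth cameral curves, (2) is essentially the description of the lattice of the Prym variety by Donagi and Pantev \cite{DP}. We have not found (2) for arbitrary fibres in the literature, even when $L$ is the canonical bundle.

The proof uses several known ideas. We separate local from global contributions as in Ng\^o's product formula \cite{Ngo}, and treat the global ones in the manner of Atiyah and Bott \cite{AB}. The local argument is built on the projective lines with which Kazhdan and Lusztig \cite{KL} proved connectedness of affine Springer fibres. Unstable pairs are removed by a Morse-theoretic argument on a singular space, in the spirit of Wilkin \cite{Wi} and Braden \cite{Br}.

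Sections~\ref{sec:pairs} and \ref{sec:cameral} contain background and the definition of $\Pi_a$. Section~\ref{sec:springer} is local. In Section~\ref{sec:stack} we compute $\pi_0$ and $\pi_1$ of the stack of all pairs with invariants $a$, and in Section~\ref{sec:ss} we pass to semistable pairs. Section~\ref{sec:dim} deals with the dimension, and Section~\ref{sec:main} concludes.

\section{$G$-Higgs pairs}\label{sec:pairs}

\subsection{Stability}

A pair $(E,\varphi)$ is \emph{semistable} if $\deg E_P(\mu)\leq0$ for every reduction $E_P$ to a parabolic subgroup with $\varphi\in H^0(\ad(E_P)\otimes L)$, and every non-trivial dominant character $\mu$ of $P$ which is trivial on $Z(G)$. It is \emph{stable} if these inequalities are strict. We use the following facts \cite{FZ,HL,CFFM}.
\begin{itemize}
\item The semistable pairs of type $d$ form an open substack of the stack of all pairs. It has a good moduli space $\cM_L^d$, on which $\cH$ is proper. Every point of $\cM_L^d$ is induced from a stable pair for a Levi subgroup.
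\item An unstable pair has a unique Harder--Narasimhan reduction. The pairs with a given Harder--Narasimhan type form a $\Theta$-stratum. In particular, they form a locally closed substack, isomorphic to the stack of $P$-pairs with semistable Levi quotient of a given degree. The strata can be numbered so that the union of the semistable locus with the first $i$ strata is open for every $i$.
\end{itemize}
In \cite{FZ} the twisting bundle is $K_X(D)$ with $D$ effective. Any $L$ is a subsheaf of such a bundle, and the $L$-twisted pairs then form a closed substack, which inherits these properties.

We also use Steinberg's theorem \cite[III.2]{Se}. Over a field of characteristic zero and cohomological dimension at most one, torsors under connected linear groups are trivial, and connected reductive groups are quasi-split. Hence, over such a field, two semisimple elements of $\fg$ with the same invariants are conjugate. This applies to function fields of curves over algebraically closed fields, and to the fields of formal and of convergent complex Laurent series.

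\subsection{Coverings}

Stacks are given the classical topology. A sheaf or a covering on a stack is an equivariant one on an atlas. A \emph{$\pi$-torsor} is a principal covering with discrete group $\pi$; these determine the fundamental group. By Kuranishi's theorem, a family of pairs whose Dolbeault operators and Higgs fields vary continuously in the $C^\infty$ topology is locally pulled back from an atlas. So coverings can be pulled back to the base of such a family.

\begin{definition}
A covering of a stack is \emph{inertia-free} if, for every point $y$, the group $\Aut(y)$ acts trivially on the fibre over $y$.
\end{definition}

The next lemma is a standard variant of a theorem of Armstrong \cite{Ar}.

\begin{lemma}\label{lem:coarse}
Pullback identifies the coverings of $\cH^{-1}(a)$ with the inertia-free coverings of the stack of semistable pairs lying over it.
\end{lemma}

\begin{proof}
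The question is local on $\cH^{-1}(a)$. By \cite{AHR} we may consider the map $[V/R]\to V/\!/R$ near the image of a fixed point $w$, with $V$ affine and $R$ reductive. Let $R_c\subset R$ be maximal compact. By \cite{Ne}, $V$ deformation retracts, $R_c$-equivariantly and over $V/\!/R$, onto a closed subset $V_c\ni w$ with $V_c/R_c=V/\!/R$. Thus our map is a topological quotient with connected fibres, and pullback is fully faithful.

An inertia-free covering is $R_c$-equivariantly trivial near $w$ in $V_c$. The retraction extends this trivialization to the preimage of a neighbourhood in $V/\!/R$. It is $R$-invariant because $R=R^0R_c$. Hence the covering descends.
\end{proof}

\section{The cameral curve}\label{sec:cameral}

From now on $a\in\cA$ is fixed. The \emph{cameral curve} $p\colon\widetilde X_a\to X$ is the pullback by $a$ of $\ft\otimes L\to(\ft\otimes L)/W$. Let $Y$ be the normalization of one of its reduced irreducible components, and let $t\in H^0(Y,\ft\otimes p^*L)$ be the tautological section. We write $T$ for the maximal torus with Lie algebra $\ft$, and $\fc_M=\ft/W_M$ for a Levi subgroup $M\supset T$.

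Given $x\in X$, trivialize $L$ near $x$, choose $s\in\ft$ over $a(x)$, and put $M_x=Z_G(s)$. This is a connected Levi subgroup. The map $\fc_{M_x}\to\fc_G$ is \'etale at the image of $s$. So on a small disc around $x$ the section $a$ has a unique lift $a_x$ to $\fc_{M_x}$ through that point.

\begin{lemma}\label{lem:levi}
On this disc, a pair with invariants $a$ has a canonical reduction to $M_x$. It consists of the frames in which $\varphi$ lies in $\fm_x$ and has invariants $a_x$.
\end{lemma}

\begin{proof}
Put $M=M_x$. Let $\fm^\circ\subset\fm$ and $\fc_M^\circ\subset\fc_M$ be the open sets where $\ad\xi$ is invertible on $\fg/\fm$. The map $G\times^M\fm^\circ\to\fg\times_{\fc_G}\fc_M^\circ$ is \'etale. It is bijective by Jordan decomposition, since a semisimple element of $\fm^\circ$ has its centralizer in $M$. Hence it is an isomorphism.
\end{proof}

The group $\Pi_x=\pi_1(M_x)$ is the quotient of $X_*(T)$ by the coroots of $M_x$. As $M_x$ is connected, it is canonically independent of $s$. For $y$ near $x$, choosing a semisimple element over $a_x(y)$ gives $M_y\subset M_x$ and a surjection $\Pi_y\to\Pi_x$. These maps are isomorphisms for $x$ outside a finite set $\Sigma$. We take $\Sigma$ non-empty, and may enlarge it at will.

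Thus $\Pi=\Pi_a$ is a constructible cosheaf on $X$, and a local system on $U=X\smallsetminus\Sigma$. Its homology is computed by simplicial chains, for any triangulation having $\Sigma$ among its vertices. Poincar\'e duality gives $H_1(X,\Sigma;\Pi)=H^1(U,\Pi)$, so there is an exact sequence
\begin{equation}\label{eq:les}
0\to H_1(X,\Pi)\to H^1(U,\Pi)\xrightarrow{\ \partial\ }\bigoplus_{v\in\Sigma}\Pi_v\to H_0(X,\Pi)\to0 .
\end{equation}
Here $\partial$ evaluates a class on a small circle around each $v$.

\begin{proposition}\label{prop:homology}
The group $H_1(X,\Pi)$ has rank $\dim H^1(\widetilde X_a,\ft)^W$. If $d_L>0$, the natural map $H_0(X,\Pi)\to\pi_1(G)$ is an isomorphism.
\end{proposition}

\begin{proof}
The space $\Pi_x\otimes\C$ is the space of $W$-coinvariants of $\C[p^{-1}(x)]\otimes\ft$, compatibly with the maps $\Pi_y\to\Pi_x$. Hence $H_1(X,\Pi)\otimes\C=H_1(\widetilde X_a,\ft)_W$, which gives the rank.

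Each $y\in Y$ defines a map $X_*(T)\to\Pi_{p(y)}\to H_0(X,\Pi)$. It is locally constant in $y$, so it is independent of $y$, and therefore surjective. If $d_L>0$, then for every root $\alpha$ the section $\alpha(t)$ of $p^*L$ vanishes at some $y$. There $\alpha^\vee$ maps to zero. So we obtain a surjection $\pi_1(G)\to H_0(X,\Pi)$, whose composite with the natural map is the identity of $\pi_1(G)$.
\end{proof}

\section{Affine Springer fibres}\label{sec:springer}

Let $M$ be a connected reductive group and $\Gr=M((z))/M[[z]]$. The components $\Gr^\kappa$ of $\Gr$ are indexed by $\kappa\in\pi_1(M)$. Write $\Gr$ as an increasing union of $M[[z]]$-stable projective varieties $\Gr_k$. Let $\mathcal N$ be the set of $\xi\in\fm((z))$ whose invariants lie in $\fc_M[[z]]$ and agree at $z=0$ with those of a central element. For $\xi\in\mathcal N$ put
\[
\Spr_\xi=\{u\in\Gr\mid\Ad(u^{-1})\xi\in\fm[[z]]\},\qquad\Spr^\kappa_\xi=\Spr_\xi\cap\Gr^\kappa .
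\]
We do not assume that $\xi$ is regular or semisimple.

\begin{proposition}\label{prop:springer}
Fix $\kappa\in\pi_1(M)$.
\begin{enumerate}
\item For every $m$ there is $k$ such that $\Spr_\xi^\kappa\cap\Gr_k\neq\emptyset$ for all $\xi\in\mathcal N$ with a pole of order at most $m$.
\item For every $k$ there is $k'$ such that, for all $\xi\in\mathcal N$, the set $\Spr_\xi^\kappa\cap\Gr_k$ is empty or lies in a connected, simply connected, closed subvariety of $\Spr^\kappa_\xi\cap\Gr_{k'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\xi=\xi_s+\xi_n$. By Jacobson--Morozov there is a cocharacter $\nu$ over $\C((z))$ with $\Ad(\nu(c))\xi=\xi_s+c^2\xi_n$. If $u\in\Spr_\xi$, the limit of $\nu(c)u$ as $c\to0$ in $\C^*$ lies in $\Spr_{\xi_s}$. Conversely, if $u\in\Spr_{\xi_s}$ then $\nu(z^{-N})u\in\Spr_\xi$ for large $N$. By Steinberg's theorem, non-emptiness of $\Spr_\xi$ therefore depends only on the invariants of $\xi$. The Kostant section shows that it always holds. So $\xi$ lies in the Lie algebra of an Iwahori subgroup. The normalizer of this subgroup meets every component of $M((z))$, whence $\Spr_\xi^\kappa\neq\emptyset$.

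The $\xi\in\mathcal N\cap z^{-m}\fm[[z]]$ with $\Spr_\xi^\kappa\cap\Gr_k=\emptyset$ form a set defined by a constructible condition on finitely many coefficients. These sets decrease with $k$ and have empty intersection. As $\C$ is uncountable and algebraically closed, one of them is empty.

(2) Translate by a point of $\Spr_\xi^\kappa\cap\Gr_k$; this changes all bounds by an amount depending only on $k$. Subtracting the central part of $\xi$, we may then assume that $M$ is semisimple and simply connected, and that $\xi\in\Lie I$ for the standard Iwahori subgroup $I$. The operator $\ad\xi$ is topologically nilpotent. Let
\[
F=\{uI\mid\Ad(u^{-1})\xi\in\Lie I\}\subset M((z))/I .
\]
For a finite non-empty subset $J$ of the affine Weyl group, closed downwards in the Bruhat order, let $F_J$ be the part of $F$ in the cells $IwI/I$ with $w\in J$. We show by induction that $F_J$ is connected and simply connected. For $J=\{1\}$ it is a point.

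Let $w\neq1$ be maximal in $J$, put $J'=J\smallsetminus\{w\}$, and choose a simple reflection $s$ with $ws<w$. Let $q$ be the $\PP^1$-fibration of $M((z))/I$ of type $s$. A nilpotent element of $\mathfrak{sl}_2$ fixes one point or all points of $\PP^1$. So a fibre of $q$ which contains two points of $F$ lies in $F$. The fibre through $y=bwI$, with $b\in I$, has exactly one point outside $IwI/I$, namely $y'=bwsI$. Since
\[
\Lie I\cap\Ad(w)\Lie I\subset\Ad(ws)\Lie I ,
\]
$y\in F$ implies $y'\in F$, and then the whole fibre lies in $F$.

Let $Z$ be the union of the fibres of $q$ contained in $F\cap\overline{IwI/I}$. It is closed, and $F_J=F_{J'}\cup Z$. The map $Z\to q(Z)$ is a $\PP^1$-bundle, while $Z\cap F_{J'}\to q(Z)$ is a proper surjection with connected fibres. Hence $Z\cap F_{J'}\to Z$ is bijective on $\pi_0$ and surjective on each $\pi_1$. Van Kampen's theorem completes the induction.

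Finally, choose $J$ so that $F_J$ is the preimage in $F$ of a given $\Gr_j$. Then $F_J\to\Spr_\xi\cap\Gr_j$ is a proper surjection whose fibres are Springer fibres of nilpotent elements. These are connected, so the target is connected and simply connected.
\end{proof}

\section{The fibre of the Hitchin map in the stack of all pairs}\label{sec:stack}

Let $\cF$ be the stack of all pairs with invariants $a$. In this section $d_L$ is arbitrary.

\begin{theorem}\label{thm:stack}
The components of $\cF$ are in bijection with $H_0(X,\Pi)$. Up to a translation, the topological type is the natural map $H_0(X,\Pi)\to\pi_1(G)$. Every component has fundamental group $H_1(X,\Pi)$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Framed pairs}

Enlarge $\Sigma$ so that $L|_U$ is trivial. In a faithful representation of $G$, the semisimple part $\varphi_s$ is a polynomial in $\varphi$ whose coefficients are rational functions depending only on $a$. Enlarging $\Sigma$ again, we may assume that this formula holds at every point of $U$. So the Jordan decomposition $\varphi=\varphi_s+\varphi_n$ is regular on $U$, with bounded poles at $\Sigma$, also in families.

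Let $\gamma\in H^0(U,\fg\otimes L)$ be the semisimple part of the Kostant section over $a$. Its centralizer $H\subset G\times U$ is a reductive group scheme with connected fibres, whose fundamental groups form $\Pi|_U$. By Steinberg's theorem we may assume that $H$ has a Borel subgroup $B_H$ with maximal torus $T_H$. We write $X_*=X_*(T_H)$ and let $Q^\vee$ be the coroot lattice of $H$, so that $\Pi|_U=X_*/Q^\vee$. The monodromy on $X_*$ is finite and permutes the simple coroots.

For $v\in\Sigma$, let $z$ be a local coordinate and $K_v$ the field of meromorphic germs. By Steinberg's theorem, some element of $G(K_v)$ conjugates $\gamma$ to an element of $\fm_v(K_v)$ with invariants $a_v$. We fix it, and use it to regard $H$ as a subgroup of $M_v$ over a punctured disc around $v$.

For $(E,\varphi)\in\cF$, the frames of $E|_U$ in which $\varphi_s=\gamma$ form an $H$-bundle $E_H$. Since $U$ has the homotopy type of a graph, $E_H$ has smooth sections, and their homotopy classes form a principal homogeneous set under
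\[
\Gamma=\pi_0\,C^\infty(U,H)=H^1(U,\Pi).
\]
These sets form a $\Gamma$-torsor $\hF\to\cF$. On a small circle around $v$, a section of $E_H$ trivializes the $M_v$-bundle of Lemma~\ref{lem:levi}. The obstructions to extending these trivializations over the discs define a locally constant map
\[
\kappa\colon\hF\longrightarrow\bigoplus_{v\in\Sigma}\Pi_v .
\]
Up to sign, it is equivariant with respect to $\partial$.

\begin{definition}
A \emph{framing} of $(E,\varphi)$ is a smooth section of $E_H$ which is meromorphic near each point of $\Sigma$.
\end{definition}

In a framing we have $\bar\partial_E=\bar\partial+\eta$ and $\varphi=\gamma+n$. By Lemma~\ref{lem:levi}, a framed pair is the same as a triple $(\eta,n,u)$, where:
\begin{itemize}
\item $\eta$ is a $(0,1)$-form with values in $\Lie H$ and compact support in $U$;
\item $n$ is a nilpotent section of $\Lie H\otimes L$ on $U$, meromorphic at $\Sigma$, with $\bar\partial n+[\eta,n]=0$;
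\item $u=(u_v)$, where $u_v\in\Spr_{\gamma+n}\subset\Gr_{M_v}$ prescribes the extension over $v$.
\end{itemize}
With suitable signs, $\kappa$ records the components containing the $u_v$. A \emph{continuous family} of triples is one in which $\eta$ and $n$ vary continuously in $C^\infty_{\mathrm{loc}}(U)$, with $\eta$ supported in a fixed compact set and $n$ having bounded poles, and in which each $u_v$ varies continuously in some $\Gr_k$. Since $M_v((z))\to\Gr$ has local sections in Laurent polynomials, such a family defines a map to $\hF$.

\begin{lemma}\label{lem:loop}
Every smooth section of $H$ on a small punctured disc around $v$ is homotopic to an element of $H(K_v)$. Every path of smooth sections with endpoints in $H(K_v)$ is homotopic, with fixed endpoints, to a path of meromorphic sections on a fixed smaller disc with bounded poles.
\end{lemma}

\begin{proof}
Call a path of the last kind meromorphic. Let $\theta$ be the local monodromy. Lie groups have trivial $\pi_2$, so the group of smooth sections has $\pi_0=(X_*/Q^\vee)_\theta$ and $\pi_1=(X_*/Q^\vee)^\theta$. As $Q^\vee$ is a permutation module for the finite group $\langle\theta\rangle$, we have $H^1(\langle\theta\rangle,Q^\vee)=0$. So every class in $\pi_1$ comes from a cocharacter of $T_H$ defined over $K_v$, and hence from a meromorphic loop.

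It remains to show that the group $\Xi$ of meromorphic path components of $H(K_v)$ maps isomorphically to $\pi_0$. The group $H(K_v)$ is generated by $T_H(K_v)$ and the image of $H_{\mathrm{sc}}(K_v)$, where $H_{\mathrm{sc}}$ is the simply connected cover of the derived group. As $H$ is quasi-split, $H_{\mathrm{sc}}(K_v)$ is generated by unipotent elements \cite{Ti}. The exponential joins these to $1$.

Let $K_v(\zeta)$, with $\zeta^m=z$, split $T_H$. The norm $T_H(K_v(\zeta))\to T_H(K_v)$ is onto, because the corresponding morphism of tori has connected kernel. Every unit of $\C\{\zeta\}$ is an exponential. So $\lambda\mapsto\Nm\lambda(\zeta)$ defines a surjection $X_*\to\Xi$ which kills $(\theta-1)X_*$. It also kills $Q^\vee$, by the previous paragraph. The composite $(X_*/Q^\vee)_\theta\to\Xi\to\pi_0$ is the identity, as one sees by following $\Nm\lambda(\zeta)$ around the circle. Hence $\Xi\cong\pi_0$.
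\end{proof}

\begin{lemma}\label{lem:curve}
Consider an algebraic family in $\cF$ over a smooth curve $C$. After replacing $C$ by a finite cover, $E_H$ has a section near each point $(v,c)\in\Sigma\times C$ which is holomorphic off $\{v\}\times C$ and meromorphic along it.
\end{lemma}

\begin{proof}
Apply Steinberg's theorem to $X$ over the algebraic closure of $\C(C)$. After a finite cover, $E_H$ is trivial at the generic point of $U\times C$. It then has a reduction to $B_H$ outside finitely many points of this smooth surface. Hence it reduces to $B_H$, and so to $T_H$, over the ring $R=\C\{z,y\}[1/z]$, where $y$ is a coordinate at $c$.

The torus $T_H$ splits over the factorial ring $R'=\C\{\zeta,y\}[1/\zeta]$. Therefore $H^1(R,T_H)=H^1(\Z/m,X_*\otimes R'^*)$. Both $R'^*$ and $K_v(\zeta)^*$ are, equivariantly, the product of $\C^*\zeta^{\Z}$ with a uniquely divisible group. So $H^1(R,T_H)=H^1(K_v,T_H)=0$.
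\end{proof}

\begin{proposition}\label{prop:lift}
Every point of $\hF$ comes from a framed pair. Every loop in $\hF$ is homotopic to one coming from a continuous loop of framed pairs.
\end{proposition}

\begin{proof}
The bundle $E_H$ is trivial over each $K_v$. By Lemma~\ref{lem:loop} and a radial cut-off, any smooth section of $E_H$ is thus homotopic to a framing. In the same way, two framings which are homotopic as smooth sections are joined by a continuous path of framings.

Represent a loop by paths in an atlas of $\cF$, joined by isomorphisms. In a variety, all points close to a given one are joined to it by short arcs lying in algebraic curves; one may use lines in \'etale coordinates on a resolution. So, up to homotopy, our loop is a chain of such arcs. Arcs lift to finite covers of curves. After subdivision, Lemma~\ref{lem:curve} therefore gives along each arc a continuous family of meromorphic sections of $E_H$ near $\Sigma$.

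Start with a framing in the given class at the base point. Multiply the local sections on the first arc by fixed elements of $H(K_v)$, so that they agree initially with this framing. By homotopy lifting they extend to framings along the arc. Continue along all the arcs. Since the loop lies in $\hF$, the final framing is homotopic to the initial one, and the first paragraph closes the path.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:stack}}

Fix $\kappa_0=(\kappa_v)\in\bigoplus\Pi_v$. Let $(\eta_b,n_b)$ be a continuous family over a closed interval or closed disc $B$, and put
\[
Z_k=\bigl\{(b,u)\mid u_v\in\Spr^{\kappa_v}_{\gamma+n_b}\cap\Gr_k\text{ for all }v\in\Sigma\bigr\}.
\]
This compact space maps to $\kappa^{-1}(\kappa_0)\subset\hF$.

\begin{lemma}\label{lem:descent}
For large $k$, the space $Z_k$ maps into a single component of $\hF$, and every $\pi$-torsor $\cC$ on $\hF$ becomes trivial on $Z_k$.
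\end{lemma}

\begin{proof}
By Proposition~\ref{prop:springer}, $Z_k\to B$ is onto for large $k$, and so it is a quotient map. Moreover there is $k'$ such that each fibre $Z_{k,b}$ lies in a connected and simply connected subvariety of $Z_{k',b}$. The component of $\hF$ is thus constant on the fibres, and defines a locally constant function on $B$. This proves the first claim.

The full fibre $Z_b=\bigcup_jZ_{j,b}$ is an increasing union of connected, simply connected varieties. So the sections of $\cC$ over $Z_b$ form one free $\pi$-orbit. Call their restrictions to $Z_{k,b}$ \emph{admissible}. By the choice of $k'$, every section over $Z_{k',b}$ restricts to an admissible one. By compactness, a section over $Z_{k',b}$ extends to the preimage in $Z_{k'}$ of a neighbourhood of $b$. Hence the continuous, fibrewise admissible sections over $Z_k$ form a sheaf on $B$ which is a $\pi$-torsor. As $B$ is simply connected, it has a global section.
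\end{proof}

The set $\kappa^{-1}(\kappa_0)$ is non-empty, by Proposition~\ref{prop:springer}(1) with $\eta=n=0$. Any family $(\eta,n)$ can be contracted, by first scaling $n$ to zero and then scaling $\eta$ to zero. So the data $(\eta,n)$ of two framed pairs are joined over an interval, and those of a loop of framed pairs extend over a disc. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:descent}, $\kappa^{-1}(\kappa_0)$ is connected and every torsor on it has trivial monodromy.

Thus the components of $\hF$ are simply connected and indexed by $\bigoplus\Pi_v$, and $\Gamma$ permutes them through $\partial$. Since $\cF=\hF/\Gamma$, we get $\pi_0(\cF)=\operatorname{coker}\partial$, and each component has fundamental group $\ker\partial$. Changing $\kappa_v$ by an element of $\Pi_v$ changes the topological type by its image in $\pi_1(G)$. The theorem now follows from \eqref{eq:les}. \qed

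\subsection{Automorphisms}

An automorphism $\tau$ of a pair acts on the fibre of $\hF$ by an element $[\tau]\in\ker\partial=H_1(X,\Pi)$.

\begin{proposition}\label{prop:torsion}
In each component of $\cF$, the classes of automorphisms of pairs are exactly the torsion elements of $H_1(X,\Pi)$.
\end{proposition}

\begin{proof}
The class $[\tau]$ is torsion because automorphism groups have finitely many components. Conversely, let $\beta\in\ker\partial\subset H^1(U,\Pi)$ be torsion.

We first realize $\beta$ by a section of $H$ of finite order. Let $\Omega\subset X_*\rtimes W_H$ be the stabilizer of the fundamental alcove in $X_*\otimes\R$. It maps isomorphically and $\pi_1(U)$-equivariantly onto $X_*/Q^\vee$. So $\beta$ is represented by a cocycle $\theta\mapsto(\mu_\theta,w_\theta)$ with values in $\Omega$. This gives an affine action
\[
\theta*x=w_\theta\theta x+\mu_\theta
\]
of $\pi_1(U)$ on the alcove. The alcove is the product of a vector space and a compact polytope. The action fixes the barycentre of the polytope. It fixes a rational point of the vector space, because $\beta$ vanishes in $H^1(U,\Pi\otimes\Q)$. Hence there is $x\in X_*\otimes\Q$ with $\mu_\theta=x-w_\theta\theta x$ for all $\theta$.

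The cocycle $w$ factors through a finite quotient, so it defines a class in $H^1(\C(X),W_H)$. By \cite[III.2.4]{Se} this class lifts to the normalizer of $T_H$, and by Steinberg's theorem the lift becomes trivial in $H$. So $H$ has, over $\C(X)$, a maximal torus $T'$ with cocharacter lattice $X_*$ and monodromy $w_\theta\theta$. Then $\tau=\exp(2\pi ix)$ is a rational point of $T'$ of finite order. There are finitely many $\beta$, so we may suppose $\Sigma$ was chosen large enough for $T'$ to be defined over $U$. The exponential sequence of $T'$ shows that $\tau$ has class $\pm\beta$ in $\Gamma$. Inverting $\tau$ if necessary, we get $\beta$.

We now find a $\tau$-fixed point in $\Spr_\gamma^{\kappa_v}$, for each $v$ and any $\kappa_v$. In the building of $M_v((z))$, consider the points whose parahoric subgroup has $\gamma$ in its Lie algebra. They form a non-empty, closed, $\tau$-stable set. It is convex, being an intersection of half-spaces in each apartment. By the Bruhat--Tits fixed point theorem \cite[3.2]{BT}, $\tau$ fixes one of its points. Since $\partial\beta=0$, the element $\tau$ lies in the neutral component of $M_v((z))$, and hence in the parahoric subgroup of that point.

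In the connected reductive quotient of this subgroup, the image $\bar\tau$ is semisimple and centralizes the image $\bar\gamma$. Choose a Borel subgroup of $Z(\bar\tau)^0$ whose Lie algebra contains $\bar\gamma$. It contains $\bar\tau$, which is central in $Z(\bar\tau)^0$. Enlarging it to a Borel subgroup of the quotient, we find an Iwahori subgroup $uIu^{-1}$ which contains $\tau$ and has $\gamma$ in its Lie algebra. The points $u\omega\in\Gr$, with $\omega$ normalizing $I$, are $\tau$-fixed points of $\Spr_\gamma$, and they occur in every component.

The framed pairs $(0,0,(u_v))$ built from such points have $\tau$ as an automorphism, and they meet every component of $\cF$.
\end{proof}

\section{Removing the unstable pairs}\label{sec:ss}

In this section $d_L>0$. Let $\cF^d\subset\cF$ be the substack of pairs of type $d$, and $\cF^{d,ss}$ its semistable locus.

\begin{theorem}\label{thm:ss}
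For any covering of $\cF^d$, each section over $\cF^{d,ss}$ extends uniquely to $\cF^d$. Every inertia-free $\pi$-torsor on $\cF^{d,ss}$ extends to an inertia-free $\pi$-torsor on $\cF^d$.
\end{theorem}

It suffices to add one stratum at a time. So let $\cX\subset\cF^d$ be open, let $\cS\subset\cX$ be an unstable stratum which is closed in $\cX$, and put $\cU=\cX\smallsetminus\cS$. Let $P$ be the parabolic subgroup of $\cS$, with Levi factor $M$. Choose an injective central cocharacter $\lambda$ of $M$ such that $\Lie P$ is the part of $\fg$ of weight $\geq0$. Let $\fn^-$ be the part of negative weight.

Conjugation by $\lambda(c)$ degenerates a $P$-pair to its Levi quotient as $c\to0$. This defines a morphism $e\colon\C\times\cS\to\cS$, which is isomorphic to the projection over $\C^*$. Put $\gr=e(0,\cdot)$, and call the points in its image \emph{graded}.

\subsection{The local structure at a graded point}

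Let $y=(E,\varphi)$ be graded, so that $\lambda(\C^*)\subset\Aut(y)$. Let $A\subset\Aut(y)$ be a diagonalizable group containing $\lambda(\C^*)$.

Choose an effective divisor $D$ with $H^1(\ad(E)\otimes L(D))=0$. The $L(D)$-twisted pairs satisfying this vanishing form a smooth stack $\mathcal Y$. In it, the $L$-twisted pairs are the zeros of the section $\varphi|_D$ of a vector bundle $\mathcal W$ with fibre $H^0(D,\ad(E)\otimes L(D))$. By \cite[Theorem~1.1]{AHR} there are a smooth affine $A$-variety $V'$, a fixed point $w$, and a smooth morphism $[V'/A]\to\mathcal Y$ which sends $w$ to $y$ and identifies $T_wV'$ with the space of first order deformations of $y$.

Let $V\subset V'$ be the preimage of $\cF$. Embed $V'$ equivariantly in a representation, with $w=0$. Write vectors as $(x_-,x_0,x_+)$, according to the sign of the $\lambda$-weight.

Near $w$, the preimage of $\cS$ in $V$ is the set $\{x_-=0\}$. Indeed, its tangent space at $w$ consists of deformations of a $P$-pair, so it has only weights $\geq0$. Hence the coordinates $x_-$ vanish in its completed local ring. Conversely, if $x_-=0$, the closure of the orbit of $x$ defines a reduction to $P$ whose Levi quotient is close to $y$. This quotient is semistable of the same degree, so we have the Harder--Narasimhan reduction.

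Consider the cone
\[
V^-=V\cap\{x_0=x_+=0\}.
\]
It maps to $\cX$, and $V^-\smallsetminus\{0\}$ maps to $\cU$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item If $\tau\in A$ has finite order and has eigenvalue $1$ on $E(\fn^-)$, then $\tau$ fixes a non-zero point of $V^-$.
\item Let $A=\lambda(\C^*)$. Then $V^-\smallsetminus\{0\}$ is non-empty and connected, and every inertia-free torsor on $\cU$ is trivial on it.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector bundle $N$ and a line bundle $L'$, a complex $N\to N\otimes L'$ has Euler characteristic $-\deg(L')\operatorname{rk}(N)$. By Bia\l ynicki-Birula's theorem, $V'\cap\{x_0=x_+=0\}$ is equivariantly isomorphic to the negative part of $T_wV'$. This is the vector space
\[
\mathbb H^1\bigl(E(\fn^-)\xrightarrow{\ad\varphi}E(\fn^-)\otimes L(D)\bigr),
\]
of dimension at least $(d_L+\deg D)\dim\fn^-$. On it, $\mathcal W$ is equivariantly trivial. The section $\varphi|_D$ vanishes at $0$, so it takes values in the negative part of $\mathcal W_w$, which has dimension $\deg D\cdot\dim\fn^-$. The Hitchin map is $\lambda$-invariant, hence constant on the zero locus. Therefore $V^-$ is defined in some $\C^N$ by $k$ weighted homogeneous equations, where
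\begin{equation}\label{eq:count}
N-k\geq d_L\dim\fn^- .
\end{equation}
The same count applies to $\tau$-invariant parts, with $\dim\fn^-$ replaced by the rank of $E(\fn^-)^\tau$. This proves (1).

For (2), suppose first that $\dim\fn^-\geq3$. By Hamm's theorem, the link of a germ defined by $k$ equations in $\C^N$ is $(N-k-2)$-connected, whatever its dimension and singularities; see \cite[\S1]{Ha} and \cite[II.1.3]{GM}. By \eqref{eq:count}, $V^-\smallsetminus\{0\}$ is non-empty, connected and simply connected.

If $\dim\fn^-\leq2$, then $\fn^-$ is abelian. The space
\[
T_wV^-=\mathbb H^1\bigl(E(\fn^-)\to E(\fn^-)\otimes L\bigr)
\]
then carries an equivariant family in $\cF$ whose Kodaira--Spencer map is the identity. To construct it, choose \v Cech cocycles $(f_{ij},\psi_i)$ depending linearly and equivariantly on the class, twist the transition functions by $\exp f_{ij}$, and add $\psi_i$ to $\varphi$. As the chart is smooth and $\C^*$ is linearly reductive, the formal completion of this family lifts equivariantly to $V$, and so to $V^-$. Hence $V^-$ is smooth at $0$, and it is an affine space of positive dimension.

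In dimension at least two we are done. In dimension one, $V^-\smallsetminus\{0\}$ is a single $\C^*$-orbit. Its stabilizer acts trivially on an inertia-free torsor, which therefore has an invariant section.
\end{proof}

Let $i\colon\cS\to\cX$ and $j\colon\cU\to\cX$ be the inclusions.

\begin{lemma}\label{lem:stalk}
For a covering $\cC$ of $\cU$, the stalk of $j_*\cC$ at a graded point is $H^0(V^-\smallsetminus\{0\},\cC)$.
\end{lemma}

\begin{proof}
Since $j_*$ commutes with smooth pullback, we compute on $V$. Choose weighted norms with $\|\lambda(c)x_\pm\|=c^{\pm1}\|x_\pm\|$ for $c>0$. The stalk is the limit, as $\epsilon\to0$, of the sections over
\[
N_\epsilon=\{x\in V\mid0<\|x_-\|<\epsilon,\ |x_0|<\epsilon,\ \|x_+\|<\epsilon\}.
\]
The flow of $\lambda(\R_{>0})$ maps $N_\epsilon$ onto
\[
N'_\epsilon=\{x\in V\mid\|x_-\|=1,\ |x_0|<\epsilon,\ \|x_+\|<\epsilon^2\},
\]
with open intervals as fibres. So it identifies the sections over these two sets. The $N'_\epsilon$ form a basis of neighbourhoods of the compact set $V^-\cap\{\|x_-\|=1\}$ in $V\cap\{\|x_-\|=1\}$. This compact set is a deformation retract of $V^-\smallsetminus\{0\}$.
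\end{proof}

\subsection{Proof of Theorem~\ref{thm:ss}}

For any sheaf of sets $\Psi$ on $\cS$ there is a natural map
\[
\rho\colon\gr^*\Psi\longrightarrow\Psi .
\]
Indeed, work on an atlas. A germ of $e^*\Psi$ at $(0,y)$ is defined on a product $\Delta\times N$, with $\Delta$ a disc. Its restriction to $(\Delta\smallsetminus\{0\})\times N$ is a section of the pullback of $\Psi|_N$, and so comes from a unique section over $N$. For a global section $\sigma$ we have $\rho(\gr^*\sigma)=\sigma$. Recall also that a sheaf on $\cX$ is the same as a sheaf $\cC$ on $\cU$, a sheaf on $\cS$, and a map from the latter to $i^*j_*\cC$.

Let $\cC$ be a covering of $\cX$, and put $\Psi=i^*j_*j^*\cC$. The covering is trivial on each cone $V^-$. By Lemmas~\ref{lem:cone} and \ref{lem:stalk}, the natural map $f\colon i^*\cC\to\Psi$ is thus bijective at graded points, so $\gr^*f$ is an isomorphism. A section of $\cC$ over $\cU$ gives a section $\sigma$ of $\Psi$. By naturality of $\rho$, the section $\rho\bigl((\gr^*f)^{-1}\gr^*\sigma\bigr)$ is the unique lift of $\sigma$ to $i^*\cC$. This proves the first assertion.

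Now let $\cC$ be an inertia-free $\pi$-torsor on $\cU$, and put $\Psi=i^*j_*\cC$. By the same lemmas, $\pi$ acts simply transitively on the stalks of $\gr^*\Psi$. Glue $\cC$ and $\gr^*\Psi$ by means of $\rho$. We obtain a sheaf $\overline\cC$ on $\cX$ with an action of $\pi$ which is simply transitive on every stalk. So $\overline\cC$ is a $\pi$-torsor extending $\cC$.

It remains to see that an automorphism $\tau$ of a point $y\in\cS$ acts trivially on $\overline\cC_y$. This property is constant in connected families of points with automorphisms. Using $e$, we may assume that $y$ is graded and that $\tau$ commutes with $\lambda$. Every component of the centralizer of $\lambda$ in $\Aut(y)$ contains an element of finite order, so we may take $\tau$ of finite order. Multiplying it by $\lambda(c)$ for a suitable root of unity $c$, we may assume that it has eigenvalue $1$ on $E(\fn^-)$.

Take for $A$ the group generated by $\tau$ and $\lambda(\C^*)$. By Lemma~\ref{lem:cone}(1), the connected cone $(V^-)^\tau$ contains a point lying over $\cU$. There $\tau$ acts trivially on the torsor, and hence it does so at $y$. \qed

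\section{The dimension of the fibre for reduced cameral curve}\label{sec:dim}

\begin{proposition}\label{prop:dim}
If $d_L>0$ and $\widetilde X_a$ is reduced, then $\cH^{-1}(a)$ has dimension $N_G=r(g-1)+d_L|\Phi^+|+\dim Z(G)$.
\end{proposition}

\begin{proof}
Here $\gamma$ is regular and $H$ is a torus. Call a pair \emph{regular} if $\varphi(x)$ is regular for all $x\in X$. Such pairs exist: extend $\gamma$ over $\Sigma$ by local Kostant sections. They form an open substack of $\cF$. It is a torsor under the stack of bundles for the regular centralizer, whose Lie algebra is $\bigoplus L^{-e_i}$, the $e_i$ being the exponents of $G$ \cite[\S\S4.3, 4.13]{Ngo}. So it is smooth of dimension $r(g-1)+d_L|\Phi^+|$. It is dense in $\cF$, because regular points are dense in the affine Springer fibre of a regular semisimple element \cite[\S4.16]{Ngo}.

For a Levi subgroup $M$, the stable $M$-pairs over each of the finitely many lifts of $a$ therefore have moduli of dimension at most $N_M$. Since $|\Phi^+|-|\Phi_M^+|\geq\dim Z(M)-\dim Z(G)$, we have $N_M\leq N_G$. Hence $\dim\cH^{-1}(a)\leq N_G$. Equality holds if there is a stable regular pair of type $d$, and we now look for one.

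Let $M$ be the centralizer of the maximal $\C(X)$-split subtorus of $H$. After conjugating $\gamma$, it is a constant Levi subgroup containing $T$. The parabolic reductions compatible with $\varphi$ are those given generically by the parabolic subgroups containing $M$. For $P$ with Levi factor $M$, let $\Phi_P$ be the set of roots of its unipotent radical, and let $d_P\in\pi_1(M)\otimes\R$ be the degree of the reduction. We use the same notation for a coroot and its image in this space. We claim that, for a regular pair,
\begin{equation}\label{eq:zonotope}
c=d_P+\frac{d_L}2\sum_{\alpha\in\Phi_P}\alpha^\vee\quad\text{is independent of }P
\end{equation}
(compare \cite{GKM}).

To see this, pull back to $Y$. It then suffices to treat $M=T$ and two adjacent Borel subgroups $B,B'$, separated by a root $\alpha\in\Phi_B$. Pass to the Levi quotient of the parabolic subgroup which they generate. It is again regular, since an element is regular exactly when it lies in finitely many Borel subalgebras. For a regular pair of rank two, the wedge product of the two eigenlines has the same divisor as the difference $\alpha(t)$ of the eigenvalues. This gives $d_B-d_{B'}=-\deg(p^*L)\,\alpha^\vee$, and proves \eqref{eq:zonotope}.

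Fix a standard $P_0$ with Levi factor $M$, and let $c'$ be the component of $c$ in the span of the coroots. The simple coroots outside $M$ are a basis of this span. For $\mu$ dominant for $P$ and trivial on $Z(G)$, formula \eqref{eq:zonotope} gives
\[
\langle\mu,d_P\rangle=\langle\mu,c'\rangle-\frac{d_L}2\sum_{\alpha\in\Phi_{P_0}}|\langle\mu,\alpha^\vee\rangle| .
\]
So the pair is semistable if $c'=\sum_{\alpha\in\Phi_{P_0}}c_\alpha\alpha^\vee$ with all $|c_\alpha|\leq d_L/2$, and stable if these inequalities are strict.

Modifying the pair at a point of $U$ by a local cocharacter of $H$ preserves regularity. It translates $c$ by an arbitrary element of $\pi_1(M)$. We first use this to reach the type $d$, and may then still translate by coroots. Thus we can take $|c_\alpha|\leq1/2$ for $\alpha$ simple and $c_\alpha=0$ otherwise. This settles the case $d_L\geq2$.

Let $d_L=1$. In each simple factor of $\fg$ of rank at least two which is not contained in $\fm$, give the highest root a small generic coefficient. Its coroot involves all simple coroots of that factor. So, after translation, we have $|c_\alpha|<1/2$ throughout the factor. Equality can remain only for roots spanning factors $\mathfrak{sl}_2$. Let $G'$ be the Levi subgroup obtained by deleting the roots for which it does. Our semistable pair then degenerates to a stable regular $G'$-pair which is semistable for $G$. We have $N_{G'}=N_G$, and the induction map on moduli spaces has finite fibres. Hence $\dim\cH^{-1}(a)\geq N_G$.
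\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group, $L$ a line bundle with $d_L>0$, and $d\in\pi_1(G)$. For every $a\in\cA$, the fibre of $\cH\colon\cM_L^d\to\cA$ over $a$ is non-empty and connected, and
\[
\pi_1(\cH^{-1}(a))\cong H_1(X,\Pi_a)/\mathrm{torsion}
\]
is free abelian of rank $\dim H^1(\widetilde X_a,\ft)^W$. If $\widetilde X_a$ is reduced, the fibre has dimension $r(g-1)+d_L|\Phi^+|+\dim Z(G)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stack} and Proposition~\ref{prop:homology}, $\cF^d$ is non-empty and connected, with fundamental group $H_1(X,\Pi_a)$. The first part of Theorem~\ref{thm:ss}, applied to the trivial double covering, shows that $\cF^{d,ss}$ is non-empty and connected. Hence so is $\cH^{-1}(a)$.

By Lemma~\ref{lem:coarse} and Theorem~\ref{thm:ss}, the $\pi$-torsors on $\cH^{-1}(a)$ are the inertia-free $\pi$-torsors on $\cF^d$. By Proposition~\ref{prop:torsion}, these correspond to the homomorphisms $H_1(X,\Pi_a)\to\pi$ which kill the torsion. As $\pi$ is arbitrary, this identifies the fundamental group. Its rank and the dimension of the fibre are given by Propositions~\ref{prop:homology} and \ref{prop:dim}.
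\end{proof}

Now let $\cM_L^\Lambda(n,d)$ be the moduli space of semistable trace-free pairs of rank $n$ with determinant $\Lambda\in\Jac^d(X)$. Let $X_a$ be the spectral curve of $a$.

\begin{corollary}\label{cor:det}
If $d_L>0$, every fibre of the Hitchin map on $\cM_L^\Lambda(n,d)$ is non-empty and connected, with fundamental group
\[
\ker\bigl(H_1(X_a,\Z)\to H_1(X,\Z)\bigr)\cong\Z^{\,b_1(X_a)-2g}.
\]
If $X_a$ is reduced, the fibre has dimension $(n-1)(g-1)+d_L\,n(n-1)/2$.
\end{corollary}

\begin{proof}
For $G=\mathrm{GL}_n$, the group $\Pi_x$ is free on the points of $X_a$ over $x$. So $H_1(X,\Pi_a)=H_1(X_a,\Z)$, which is torsion-free. The determinant maps the $\mathrm{GL}_n$-fibre to $\Jac^d(X)$. Tensoring with line bundles of degree zero shows that this map is a fibre bundle.

The construction of $\hF$ is compatible with determinants. Hence the induced map on fundamental groups is $H_1(X_a,\Z)\to H_1(X,\Z)$. Its cokernel embeds in the group $H_0(X,\Pi_a)$ for $\mathrm{SL}_n$, which vanishes by Proposition~\ref{prop:homology}. Since $\pi_2(\Jac^d(X))=0$, the corollary follows from the homotopy sequence of the bundle and Theorem~\ref{thm:main}.
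\end{proof}

For $n=2$ this contains \cite[Theorem~8.1]{GO}. If $s\in H^0(X,L^2)$ is non-zero and has $m$ distinct zeros, the fundamental group of the fibre has rank $2g-2+m$ when $X_s$ is irreducible, and $2g-1+m$ when it is reducible. The fibre over zero is simply connected, in every rank.

\begin{remark}
The map $\cH$ is proper and $\C^*$-equivariant, with positive weights on $\cA$. So $\cM_L^d$ is homotopy equivalent to $\cH^{-1}(0)$. For every $d_L>0$ the moduli space is therefore connected, with fundamental group $\Z^{2g\dim Z(G)}$. Compare \cite{GPO} for connectedness when $L=K_X$, and \cite{BMP} for the fundamental group of the moduli space of $G$-bundles.
\end{remark}

\begin{remark}
The hypothesis $d_L>0$ cannot be dropped, since disconnected fibres occur in degree zero \cite[Remark~8.2]{GO}. Nor can the dimension formula hold for all $a$. If $G$ is non-abelian and $0<d_L<2g-2$, then $\cH^{-1}(0)$ contains the moduli space of $G$-bundles, whose dimension $(g-1)\dim G+\dim Z(G)$ exceeds $N_G$. We have not determined the dimension when $\widetilde X_a$ is non-reduced and $d_L<2g-2$.
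\end{remark}

\end{document}
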